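\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\oG}{\overline{G}}
\newcommand{\tG}{\tilde G}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ini}{in}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{rem}{Remark}

\title{The space of limit Bethe subalgebras in Yangians}
\author{Claude}
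\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\fg$ be a complex simple Lie algebra with adjoint group $G$. Ilin and Rybnikov conjectured that the space $Z$ of all limits of Bethe subalgebras in the Yangian $Y(\fg)$ maps properly and birationally onto the wonderful compactification $\oG$. We prove this conjecture and find the exact locus over which the map is an isomorphism. Next, we show that every limit subalgebra lies in a unique maximal commutative subalgebra of $Y(\fg)$, and that these maximal subalgebras are parameterized by a projective variety birational to $\oG$. The space $Z$ itself was expected to be a resolution of $\oG$. We prove that in rank at least $7$ it is not even of finite type, and that it contains uncountably many subalgebras which are not finitely generated.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Limits of Bethe subalgebras}
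Let $\fg$ be a complex simple Lie algebra and $G$ its adjoint group. For every $C\in G$ the transfer matrices with twist $C$ generate a commutative subalgebra $B(C)$ of the Yangian $Y(\fg)$, called a Bethe subalgebra; see \cite{D,NO,IR2}. Ilin and Rybnikov \cite{IR2} proved that the Poincar\'e series of $B(C)$ is constant on the set $G^{reg}$ of regular elements. The first $r$ filtered components of $B(C)$ therefore define a map from $G^{reg}$ to a product of Grassmannians. Let $Z_r$ be the closure of its image and let $Z=\varprojlim Z_r$. Every point $z\in Z$ gives a commutative subalgebra $B(z)\subset Y(\fg)$, called a \emph{limit subalgebra}.

Limits along paths in a maximal torus have been studied in detail. For $\mathfrak{gl}_N$ they are parameterized by $\overline{M}_{0,N+2}$, and all of them are free and maximal commutative \cite{IR1}. Shift of argument subalgebras behave in the same way \cite{Sh,T}. For arbitrary $\fg$, generic limits along the torus at a non-regular semisimple element were computed in \cite{IR3}. Here we consider arbitrary paths in $G$.

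\subsection{The map to the wonderful compactification}
The formulas defining $B(C)$ make sense at every point $X$ of the De Concini--Procesi compactification $\oG$ and give a commutative subalgebra $B(X)$. For generic points of each stratum it was described in \cite{IR2}. Conjecture~5.9 of that paper says that the identity map of $G^{reg}$ extends to a proper birational map $\pi:Z\to\oG$.

We prove this conjecture for all $\fg$ (Theorem~\ref{conj}). The point $\pi(z)$ is the only $X$ such that $B(X)\subset B(z)$. To recover it, we let $\fg\oplus\fg$ act on $Y(\fg)$ by certain linear operators built from the coproduct. The annihilator of $B(z)$ turns out to be a Lagrangian subalgebra, which determines a point of $\oG$ by \cite{DCP}.

We then describe the open set over which $\pi$ is an isomorphism, and prove that $B(X)$ is maximal commutative at all its points (Theorem~\ref{regular}). For regular semisimple elements of $G$ maximality is due to Nazarov and Olshanski \cite{NO} in type $A$ and to Ilin \cite{I} in general. Our statement includes non-semisimple elements, as well as boundary points not covered by the description in \cite{IR2}.

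\subsection{Is $Z$ a resolution?}
It was expected in \cite{IR2} that $Z$ is a resolution of $\oG$. This fails for $\fsl_7$ and for all $\fg$ of rank at least $7$ (Theorem~\ref{wild}). In these cases the tower $Z_r$ never stabilizes, and uncountably many limit subalgebras are neither finitely generated nor maximal commutative. The mechanism is the one found by Kuroda \cite{K} for initial algebras of invariants of permutation groups. We show that it occurs inside a single Bethe subalgebra.

Finiteness is restored by passing to centralizers (Theorem~\ref{hull}). For every $\fg$ and every $z\in Z$, the centralizer $\widehat B(z)$ of $B(z)$ is commutative and algebraic over $B(z)$. Moreover, there is a single $r$ such that $\widehat B(z)$ depends only on the image of $z$ in $Z_r$. So a desingularization of $Z_r$ is a resolution of $\oG$ parameterizing all the $\widehat B(z)$. We do not claim that this parameterization is flat or injective. We also leave open whether the tower stabilizes for the remaining Lie algebras of small rank.

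\subsection{Plan of the paper}
Section~2 collects the facts we need about $Y(\fg)$ and $\oG$. In Section~3 we prove the conjecture. In Section~4 we compute Poisson centralizers and study regular points of $\oG$. Section~5 deals with centralizers of limit subalgebras. In Section~6 we construct the limit subalgebras which are not finitely generated.

\section{The Yangian and the wonderful compactification}

\subsection{Notation}
Let $n$ be the rank of $\fg$, $\tG$ the simply connected group, $T\subset\tG$ a maximal torus, and $V_{\omega_1},\dots,V_{\omega_n}$ the fundamental representations. We identify $\fg$ with $\fg^*$ by an invariant scalar product. The space $\fd=\fg\oplus\fg$ carries the form $((x,y),(x',y'))=(x,x')-(y,y')$. An element $\xi=(x,y)\in\fd$ acts on $F\in\bc[\tG]$ by
$$(\xi F)(g)=\tfrac{d}{d\varepsilon}\big|_{\varepsilon=0}F(e^{-\varepsilon y}ge^{\varepsilon x}).$$

Put $s=u^{-1}$ and $K=\bc((s))$. Elements of the first congruence subgroup of $\tG(\bc[[s]])$ are called \emph{arcs}. Let $\cO$ be the ring of polynomial functions on arcs. Evaluation of $F\in\bc[\tG]$ on arcs gives a series $F(u)=\sum_{r\ge0}F^{(r)}u^{-r}\in\cO[[s]]$. We grade $\cO$ by $\deg F^{(r)}=r$. If $F_1,\dots,F_{\dim\fg}$ have independent differentials at $e$, then the $F_j^{(r)}$, $r\ge1$, generate $\cO$ freely. Let $\cO_m$ be the subring generated by all $F^{(r)}$ with $r\le m$. For $\xi\in\fd$ and $k\ge1$, the vector field $s^k\xi$ gives a derivation $\xi[k]$ of $\cO$:
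$$\xi[k]F^{(r)}=(\xi F)^{(r-k)}.$$

\subsection{The Yangian}
Let $V_i=V(\omega_i,0)$ be the fundamental modules of $Y=Y(\fg)$. As a $\fg$-module, $V_i$ is the sum of $V_{\omega_i}$ and of modules with smaller highest weights. In the $RTT$ presentation \cite{W,IR2}, $Y$ is generated by the coefficients $t_{ab}^{(r)}$ of a matrix $T(u)$ acting in $\bigoplus_iV_i$, with diagonal blocks $T^i(u)$. Setting $\deg t^{(r)}_{ab}=r$ gives a filtration by finite-dimensional subspaces $Y^{(r)}$.

By \cite[Lemma 2.20, Propositions 2.24 and 2.26]{IR2} we have $\gr Y=\cO$, the symbol of $T(u)$ is the matrix of an arc, and
\begin{equation}\label{bracket}
\{F(u),F'(v)\}=\frac1{v-u}\sum_a(\xi_aF)(u)\,(\xi^aF')(v).
\end{equation}
Here $\xi_a$ and $\xi^a$ are dual bases of $\fd$. The coproduct $\Delta t_{ab}(u)=\sum_ct_{ac}(u)\otimes t_{cb}(u)$ is filtered and induces the coproduct of $\cO$. The group $G$ acts on $Y$ by the filtered automorphisms $\alpha_g:T(u)\mapsto g^{-1}T(u)g$.

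\subsection{Bethe subalgebras and their limits}
The wonderful compactification $\oG$ is the closure of $G$ in $\prod_i\mathbb P(\End V_i)$, see \cite[Section 5]{IR2}. It is smooth. We write its points as $X=(X_1,\dots,X_n)$, choosing representatives $X_i\in\End V_i$. Every point has the form $g_1X^Ig_2$, where $I$ is a set of simple roots and $X^I_i$ is the projector onto the weight spaces with weights in $\omega_i+\mathbb ZI$. We denote by $L_IU_I$ and $L_IU_I^-$ the corresponding opposite parabolic subgroups of $\tG$.

The commutative subalgebra $B(X)$ is generated by the coefficients $\tau_i^{(r)}(X)$ of the series
$$\tau_i(u,X)=\tr_{V_i}X_iT^i(u).$$
For $C\in G^{reg}$, the Poincar\'e series of $\gr B(C)$ is
$$h(q)=\prod_{r\ge1}(1-q^r)^{-n}$$
by \cite[Theorem 4.9]{IR2}. Let $Z_r$ be the closure of the image of $C\mapsto(B(C)\cap Y^{(k)})_{k\le r}$ in the product of Grassmannians. Let $\tilde Z_r$ be the closure of $G^{reg}$ in $Z_r\times\oG$. Both are irreducible reduced projective $G$-varieties. We put $Z=\varprojlim Z_r$ and $\tilde Z=\varprojlim\tilde Z_r$.

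A point $z\in Z_r$ is a flag of subspaces $B^{(k)}(z)\subset Y^{(k)}$, $k\le r$, such that $B^{(j)}(z)B^{(k)}(z)\subset B^{(j+k)}(z)$ for $j+k\le r$. For $z\in Z$ the union $B(z)$ of these subspaces is a commutative subalgebra. Throughout, $\gr$ is taken with respect to the filtration induced from $Y$. We do not assume that the inclusion $B^{(k)}(z)\subset B(z)\cap Y^{(k)}$ is an equality.

For $X\in\oG$ define functions on $\tG$ by
$$\sigma_i(g)=\sigma_i^X(g)=\tr_{V_{\omega_i}}X_ig.$$
Let $\bar B(X)\subset\cO$ be the subalgebra generated by all $\sigma_i^{(r)}$.

\begin{lem}\label{gens}
The algebra $B(X)$ has generators $b_i^{(k)}\in Y^{(k)}$ whose images in $\gr_kY$ are $\sigma_i^{(k)}$. If $(z,X)\in\tilde Z_r$, then $b_i^{(k)}\in B^{(k)}(z)$ for $k\le r$.
\end{lem}

\begin{proof}
The character of $V_i$ has the form $\chi_{\omega_i}+\sum_\mu c_\mu\prod_j\chi_{\omega_j}^{\mu_j}$, where $\mu=\sum\mu_j\omega_j$ runs over dominant weights smaller than $\omega_i$. Let $X=g_1X^Ig_2$, and let $\nu$ be a dominant cocharacter orthogonal exactly to the simple roots from $I$. Evaluate the character at $g_1\nu(\varepsilon^{-1})g_2g$, multiply by $\varepsilon^{\langle\omega_i,\nu\rangle}$ and let $\varepsilon\to0$. We see that $\tr_{V_i}X_ig-\sigma_i(g)$ is a polynomial in those $\sigma_j(g)$ for which $\langle\omega_j,\rho^\vee\rangle<\langle\omega_i,\rho^\vee\rangle$. Applying the inverse of this triangular substitution to the series $\tau_i(u,X)$ gives the required generators.

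The condition $\tau_i^{(k)}(X)\in B^{(k)}(z)$ is closed and holds on $G^{reg}$. Since $b_i^{(k)}$ is a polynomial of weighted degree at most $k$ in the $\tau_j^{(l)}(X)$, the second assertion follows.
\end{proof}

\begin{lem}\label{lagr}
The subspace $\fl_X=\{\xi\in\fd\mid\xi\sigma^X_i=0\text{ for all }i\}$ is Lagrangian. The map $X\mapsto\fl_X$ is a closed embedding of $\oG$ into the Grassmannian of $\fd$.
\end{lem}

\begin{proof}
For $\xi=(x,y)$ we have $(\xi\sigma_i)(g)=\tr_{V_{\omega_i}}(xX_i-X_iy)g$. Thus $\fl_X$ is given by the equations $xX_i=X_iy$ in all $V_{\omega_i}$, and
$$\fl_{g_1Xg_2}=(\Ad g_1,\Ad g_2^{-1})\fl_X.$$
Let $X=X^I$. The equations imply that $x$ preserves the images and $y$ the kernels of the projectors. Hence $x\in\operatorname{Lie}L_IU_I$ and $y\in\operatorname{Lie}L_IU_I^-$. Since $\operatorname{Lie}L_I$ acts faithfully on the sum of the images, the remaining condition is that the Levi components of $x$ and $y$ coincide. This subspace is Lagrangian.

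So $\dim\fl_X$ is constant, and $X\mapsto\fl_X$ is a $G\times G$-equivariant morphism which sends $e$ to the diagonal $\fg_\Delta$. By \cite[\S6]{DCP} (see also \cite{EJ}), this morphism identifies $\oG$ with the closure of the orbit of $\fg_\Delta$.
\end{proof}

\section{Symmetries of limit subalgebras}

\subsection{The operators $D_\xi$}
Choose a $G$-stable complement to $Y^{(1)}$ in $Y$. For $x\in\fg$ let $\varphi_x\in Y^*$ vanish on this complement and on $1$, and be the evaluation at $x$ on $Y^{(1)}/\bc=\fg^*$. Then $\varphi_x\circ\alpha_g=\varphi_{\Ad(g^{-1})x}$. For $\xi=(x,y)\in\fd$ put
$$D_\xi=(1\otimes\varphi_x-\varphi_y\otimes1)\circ\Delta:\ Y\to Y.$$
The next lemma rests on the familiar fact that traces are cocommutative.

\begin{lem}\label{D}
The operator $D_\xi$ maps $Y^{(r)}$ to $Y^{(r-1)}$ and induces $\xi[1]$ on $\gr Y$. If $C\in G$ and $\xi\in\fl_C$, then $D_\xi B(C)=0$.
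\end{lem}

\begin{proof}
We have $\Delta Y^{(r)}\subset\sum_kY^{(r-k)}\otimes Y^{(k)}$. The map $1\otimes\varphi_x$ kills the term with $k=0$ and sends the terms with $k\ge2$ to $Y^{(r-2)}$. The term with $k=1$ gives the derivative of $f(\gamma e^{\varepsilon sx})$ at $\varepsilon=0$, where $f$ is the symbol. The map $\varphi_y\otimes1$ is treated in the same way. This proves the first assertion.

Write $T_{[1]}$ and $T_{[2]}$ for the two copies of $T^i(u)$ with coefficients in $Y\otimes Y$. Then
$$\Delta\tau_i(u,C)=\tr CT_{[1]}T_{[2]},\qquad\Delta^{op}\tau_i(u,C)=\tr T_{[1]}CT_{[2]}.$$
Hence the algebra homomorphisms $\Delta^{op}$ and $(\alpha_C\otimes1)\Delta$ agree on the generators of $B(C)$, and so on all of $B(C)$. Applying $\varphi_x\otimes1$, we get $D_\xi B(C)=0$ for $\xi=(x,\Ad(C^{-1})x)$. These pairs form $\fl_C$.
\end{proof}

Fix $N$ such that the $N$-th PBW component of $U(\fg)$ maps onto each $\End V_{\omega_i}$. Then a nonzero matrix coefficient of $V_{\omega_i}$ vanishes at $e$ to order at most $N$. The following theorem proves \cite[Conjecture 5.9]{IR2}.

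\begin{thm}\label{conj}
For $r>N$ the projection $\tilde Z_r\to Z_r$ is an isomorphism. Hence $\tilde Z\simeq Z$, and the second projection gives compatible projective birational morphisms $\pi:Z_r\to\oG$. They are determined by
\begin{equation}\label{ann}
\fl_{\pi(z)}=\{\xi\in\fd\mid D_\xi B^{(r)}(z)=0\}.
\end{equation}
\end{thm}

\begin{proof}
Denote the right-hand side of \eqref{ann} by $\fl(z)$, and let $(z,X)\in\tilde Z_r$. The condition $\fl_X\subset\fl(z)$ is closed and holds on $G^{reg}$ by Lemma~\ref{D}. So it holds at $(z,X)$.

Conversely, let $\xi\in\fl(z)$. By Lemma~\ref{gens} we have $D_\xi b_i^{(k)}=0$ for $k\le N+1$. Passing to $\gr Y$ gives $(\xi\sigma_i)^{(k)}=0$ for $0\le k\le N$. Evaluating on the arcs $e^{sx}$, we find that $\xi\sigma_i$ vanishes at $e$ to order greater than $N$. It is a matrix coefficient of $V_{\omega_i}$, so it is zero. Thus $\fl(z)=\fl_X$.

The spaces $\fl(z)$ are therefore the kernels of a map of vector bundles of constant rank on the reduced variety $Z_r$. They form a subbundle, which by Lemma~\ref{lagr} defines a morphism $\pi:Z_r\to\oG$. Its graph is $\tilde Z_r$. The map $G^{reg}\to Z_r$ is a section of $\pi$ with dense image, so $\pi$ is birational.
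\end{proof}

\section{Regular points and Poisson centralizers}

\subsection{Regular points}
Consider the $n$-form $\Omega_X=d\sigma_1^X\wedge\dots\wedge d\sigma_n^X$ on $\tG$. Using left translations, we regard it as a function with values in $\Lambda^n\fg$. Then $\Omega_X(g)=\Omega_{Xg}(e)$. We call $X$ \emph{regular} if $\Omega_X(e)\ne0$. By \cite[Theorems 1.3 and 1.5]{St}, on $G$ this is the usual notion, and the non-regular elements of $G$ have codimension $3$.

\begin{lem}\label{codim}
For every $X\in\oG$ the zero set of $\Omega_X$ has codimension at least $2$ in $\tG$.
\end{lem}

\begin{proof}
We may assume that $X=X^I$. On the open set $U_I^-L_IU_I$ the function $\sigma_i$ is the pullback of the irreducible character of $L_I$ with highest weight $\omega_i$. For $i\in I$ these restrict to the fundamental characters of the simply connected group $[L_I,L_I]$. The remaining ones are coordinates on $L_I/[L_I,L_I]$. So on this open set the assertion follows from \cite{St}.

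The complement is a union of irreducible divisors, one for each $j\notin I$. The $j$-th divisor contains $T\dot s_j$, where $\dot s_j$ is the standard lift of the simple reflection. The function $\sigma_j$ is the highest matrix coefficient of $V_{\omega_j}$. It vanishes on $T\dot s_j$, and a computation in $SL_2$ shows that its differential is nonzero there. For $i\ne j$ the function $\sigma_i(t\dot s_j)$ on $T$ equals $e^{\omega_i}(t)$ plus terms of lower weight. These $n-1$ functions are algebraically independent. Hence $\Omega_X(t\dot s_j)\ne0$ for generic $t$.
\end{proof}

Let $\kappa_X:\fl_X\to\fg$ be the map $(x,y)\mapsto x-y$. Its kernel is the space
$$\fg_X=\{x\in\fg\mid[x,X_i]=0\text{ in }V_{\omega_i}\text{ for all }i\},$$
and its image is annihilated by all $d_e\sigma_i$. The next proof follows Panyushev's approach to the Kostant regularity criterion \cite{P}. Regular points of the closely related Vinberg monoid were studied in \cite{B}.

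\begin{prop}\label{pf}
Locally on $\oG$, the ideal of minors of $\kappa_X$ of size $\dim\fg-n$ is the square of the ideal generated by the coordinates of $\Omega_X(e)$. In particular, $X$ is regular if and only if $\dim\fg_X=n$.
\end{prop}

\begin{proof}
The subspaces $\fl_X$ and $\fg_\Delta$ lie in the same component of the Lagrangian Grassmannian, so they have a common Lagrangian complement. Projecting along it, we identify $\fl_X$ locally with $\fg_\Delta\simeq\fg$. Then $\kappa_X$ becomes a skew-symmetric operator $A$ on $\fg$. Its generic rank is $2d=\dim\fg-n$.

For a skew-symmetric matrix of rank at most $2d$, the minors of size $2d$ are the pairwise products of the principal Pfaffians of size $2d$. These Pfaffians are the coordinates of a vector $\Pi\in\Lambda^{2d}\fg\simeq\Lambda^n\fg$. On $G^{reg}$ both $\Pi$ and $\Omega_X(e)$ are nonzero Pl\"ucker vectors of $\ker A$.

Neither vector vanishes identically on a stratum of $\oG$. For $\Omega_X(e)$ this follows from Lemma~\ref{codim}. For $\Pi$ it follows from the proof of Lemma~\ref{lagr}, which gives $\fg_X=\operatorname{Lie}T$ for $X=X^It$ with generic $t\in T$. So both vectors vanish only in codimension at least $2$. Since $\oG$ is smooth, their ratio is an invertible function.
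\end{proof}

\subsection{Poisson centralizers}
For $f\in\cO$ define $p_f\in\fd\otimes\cO[u]$ by
$$(p_f,\xi)=\sum_{k\ge1}u^{k-1}\,\xi[k]f,\qquad\xi\in\fd.$$
Expanding \eqref{bracket} in powers of $u/v$, we obtain
\begin{equation}\label{ham}
\{F(u),f\}=\sum_a(p_f,\xi^a)\,(\xi_aF)(u).
\end{equation}
Indeed, this holds for the generators $f=F'^{(r)}$, and both sides are derivations in $f$.

\begin{prop}\label{cent}
Let $X\in\oG$. An element $f\in\cO$ Poisson commutes with $\bar B(X)$ if and only if $p_f\in\fl_X\otimes\cO[u]$. Equivalently, $\xi[k]f=0$ for all $\xi\in\fl_X$ and $k\ge1$.
\end{prop}

\begin{proof}
The last two conditions are equivalent because $\fl_X$ is Lagrangian. They imply the first one by \eqref{ham}.

Suppose that $f$ commutes with $\bar B(X)$. The coefficients of $p_f$ lie in some $\cO_m$. Fix an arc $\gamma$ and let $p=p_f(\gamma)\in\fd\otimes K$. By \eqref{ham}, the function $p\sigma_i\in K[\tG]$ vanishes on all arcs congruent to $\gamma$ modulo $s^{m+1}$. These arcs form an $s$-adically open, hence Zariski dense, subset of $\tG(K)$. So $p\sigma_i=0$ for all $i$, that is, $p\in\fl_X\otimes K$.
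\end{proof}

\begin{cor}
The subalgebras $B(X)$ and $B(X')$ commute only if $X=X'$. In particular, $\pi(z)$ is the only point $X$ with $B(X)\subset B(z)$.
\end{cor}

\begin{proof}
If they commute, then $\xi[1]$ kills $\bar B(X')$ for all $\xi\in\fl_X$. Hence $\fl_X\subset\fl_{X'}$, and $X=X'$ by Lemma~\ref{lagr}.
\end{proof}

\begin{thm}\label{regular}
The map $\pi:Z\to\oG$ is an isomorphism over the set of regular points, and all its other fibers are infinite. If $X$ is regular, then $B(X)$ is the limit subalgebra over $X$. It is a free polynomial algebra and a maximal commutative subalgebra of $Y$, and $Y$ is a free $B(X)$-module.
\end{thm}

\begin{proof}
Let $X$ be regular. Complete $\sigma_1,\dots,\sigma_n$ to local coordinates at $e$ by functions $F_j$, $j>n$. The $\sigma_i^{(r)}$ and $F_j^{(r)}$ generate $\cO$ freely. Hence $B(X)$ is free, $\gr B(X)=\bar B(X)$, and $Y$ is free over $B(X)$. The monomials in the $\tau_i^{(k)}(X)$ of degree at most $r$ form a basis of $B(X)\cap Y^{(r)}$ depending regularly on $X$. This gives a section of $\pi:Z_r\to\oG$ over the regular locus. Since $Z_r$ is irreducible and reduced, $\pi$ is an isomorphism there.

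Let $f\in\cO$ Poisson commute with $\bar B(X)$. Suppose that $f$ involves some $F_j^{(r)}$, and take the largest such $r$. For $\xi\in\fl_X$, Proposition~\ref{cent} gives
$$0=\xi[r]f=\sum_{j>n}d_eF_j(\kappa_X\xi)\,\frac{\partial f}{\partial F_j^{(r)}}.$$
By Proposition~\ref{pf} the image of $\kappa_X$ is the common kernel of the $d_e\sigma_i$, and the $d_eF_j$ are coordinates on it. So all these partial derivatives vanish, which is a contradiction. Thus $\bar B(X)$ is its own Poisson centralizer, and $B(X)$ is its own centralizer.

Now let $X$ be non-regular. Since $Z\to\tilde Z_1$ is surjective, it is enough to show that the fiber of $\tilde Z_1$ over $X$ is infinite. Otherwise, by Zariski's main theorem, the span of the $d_e\sigma_i$ extends from $G^{reg}$ to a subbundle of $\fg$ near $X$. Then $X'\mapsto\Omega_{X'}(e)$ is a section of its determinant line bundle vanishing at $X$. It must vanish along a divisor, and we have seen that it does not.
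\end{proof}

\begin{rem}
Let $w=s_{i_1}\cdots s_{i_k}$ be a product of distinct simple reflections, and let $X=\dot wX^{\emptyset}$. Then $d_e\sigma_{i_p}$ is a coordinate on the root space of $s_{i_1}\cdots s_{i_{p-1}}\alpha_{i_p}$, and $d_e\sigma_j=\omega_j$ for the other $j$. So $X$ is regular. Thus the matrix entries of the $T^i(u)$ between the weights $\omega_i$ and $w\omega_i$ generate a maximal commutative subalgebra. For $w=e$ it is the Cartan subalgebra of $Y$.
\end{rem}

\section{Centralizers of limit subalgebras}

\subsection{The tangent space at a general arc}\label{tangent}
Fix $X\in\oG$, and let $\ell=\ell(X)$ be the order of vanishing of $\Omega_X$ at $e$. For a subalgebra $\cA\subset\cO$ containing $\bar B(X)$, let $k(\cA)$ be its transcendence degree over $\bar B(X)$.

Since $\bc$ is uncountable, we can choose an arc $\gamma$ with the following two properties. First, $\Omega_X(\gamma)$ has order $\ell$ in $s$. Second, within a given countable subset of $\cO$, algebraic independence is equivalent to linear independence of differentials at $\gamma$.

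Left translation identifies the tangent space at $\gamma$ with $\Theta=s\fg[[s]]$. The differential $d\sigma:\Theta\to s\bc[[s]]^n$ is $\bc[[s]]$-linear, and its cokernel has length $\ell$. Therefore the space of linear relations among the $d\sigma_i^{(r)}$, $r\ge1$, has dimension $\ell$. Also, $df$ lies in their span if and only if it vanishes on $\Theta_1=\ker d\sigma$.

The action of $\fd$ at $\gamma$ is given by the map
$$a:\fd\otimes K\to\fg\otimes K,\qquad a(x,y)=x-\Ad(\gamma^{-1})y.$$
Its kernel is Lagrangian. Put $\Theta_0=a(s\fl_X[[s]])\subset\Theta_1$. The restriction of $a$ to $\fl_X[[s]]$ is isomorphic to $\kappa_{X\gamma}$. So Proposition~\ref{pf} gives
\begin{equation}\label{length}
\Theta_1=\Theta\cap a(\fl_X\otimes K),\qquad\dim\Theta_1/\Theta_0=2\ell.
\end{equation}

\begin{prop}\label{isotropic}
If $\cA\supset\bar B(X)$ is Poisson commutative, then $k(\cA)\le\ell$.
\end{prop}

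\begin{proof}
Let $f\in\cA$, and evaluate $p_f$ at $\gamma$. By Proposition~\ref{cent}, $p_f\in\fl_X[u]$ and $df$ vanishes on $\Theta_0$. By \eqref{ham}, the Hamiltonian vector of $f$ is $v_f=a(p_f)$. It lies in $\Theta_1$.

We claim that if $v_f\in\Theta_0$, then $df$ vanishes on $\Theta_1$. Write $v_f=a(\eta_0)$ with $\eta_0\in s\fl_X[[s]]$. Then $p_f-\eta_0$ lies in both Lagrangian subspaces $\fl_X\otimes K$ and $\ker a$. For $v\in\Theta_1$ the element $\eta=(v,0)$ lies in their sum, by \eqref{length}. Hence $(p_f,\eta)=(\eta_0,\eta)\in s^2\bc[[s]]$. By the definition of $p_f$, the number $df(v)$ is the coefficient of $s$ in $(p_f,\eta)$. The claim follows.

Let $f_1,\dots,f_k\in\cA$ be algebraically independent over $\bar B(X)$. Their differentials are independent functionals on $\Theta_1/\Theta_0$. By the claim, the $v_{f_j}$ are independent vectors of this space. Since $df_i(v_{f_j})=\{f_i,f_j\}(\gamma)=0$, we get $2k\le2\ell$.
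\end{proof}

Our next goal is to read off $k(\cA)$ from the Poincar\'e series of $\cA$. Let $J\subset\bc[\tG]$ be the ideal generated by the coordinates of $\Omega_X$. The ring $\cO$ is factorial, so it is the intersection of the discrete valuation rings $\cO_\fp$ over its primes $\fp$ of height one.

\begin{lem}\label{power}
There is $c$ such that, for every such $\fp$, the ideal of $\cO_\fp[[s]]$ generated by the series $F(u)$, $F\in J$, contains $s^c$.
\end{lem}

\begin{proof}
Take $F\in J$ vanishing at $e$ to order exactly $\ell$. If $F^{(\ell)}\notin\fp$, then $c=\ell$ works. Only finitely many $\fp$ remain. So it suffices to show that every prime $\fq\subset\cO_\fp[[s]]$ containing our ideal contains $s$.

Suppose that $s\notin\fq$. The ring $\cO_\fp[[s]]$ is regular local of dimension $2$, so its cotangent space at $\fq$ has dimension at most $1$. The preimage $\fq'$ of $\fq$ in $\bc[\tG]$ contains $J$, and so has height at least $2$ by Lemma~\ref{codim}. Hence there are $F_1,F_2\in\fq'$ and $\xi_1,\xi_2\in\fd$ with $\det(\xi_iF_j)\notin\fq'$. The derivations $\xi_i[1]$ extend to $\cO_\fp[[s]]$ and send $F_j(u)$ to $s\,(\xi_iF_j)(u)$. Therefore $F_1(u)$ and $F_2(u)$ are independent in the cotangent space at $\fq$. This is a contradiction.
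\end{proof}

We write $h_\cA(q)$ for the Poincar\'e series of a graded algebra $\cA$. The sign $\asymp$ means that the ratio of the two sides stays between positive constants as $q\to1^-$.

\begin{prop}\label{growth}
Let $\cA\supset\bar B(X)$ be a graded subalgebra of $\cO$ with $k=k(\cA)<\infty$. Then
$$h_\cA(q)\asymp(1-q)^{\ell-k}\,h(q).$$
\end{prop}

\begin{proof}
Let $f_1,\dots,f_k$ be a homogeneous transcendence basis of $\cA$ over $\bar B(X)$. By \ref{tangent}, these elements together with all but $\ell$ of the $\sigma_i^{(r)}$ are algebraically independent. This gives the lower bound.

For the upper bound, replace $\cA$ by its algebraic closure in $\cO$, which is again graded. Take $c$ from Lemma~\ref{power} and $m\ge c$ such that all $f_j$ lie in $\cO_{m-c}$. Fix $i$ and $r>m$. For each $\fp$, Lemma~\ref{power} and Cramer's rule give a vector $v\in s^{r-c}\fg\otimes\cO_\fp[[s]]$ with $d\sigma_j(v)=\delta_{ij}s^r$. It defines a derivation $\cO\to\cO_\fp$ which sends $\sigma_i^{(r)}$ to $1$ and kills all the other $\sigma_j^{(r')}$ and all the $f_j$.

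As $\cA$ is algebraic over these elements, the restriction $\partial_{i,r}$ of this derivation to $\cA$ does not depend on $\fp$ and takes values in the fraction field of $\cA$. It also takes values in $\bigcap_\fp\cO_\fp=\cO$, so it preserves $\cA$. By uniqueness, the $\partial_{i,r}$ commute and are homogeneous of degree $-r$. The Taylor formula now gives
$$\cA=\cA_0\otimes\bc[\sigma_i^{(r)}\mid r>m],$$
where $\cA_0$ is the common kernel of the $\partial_{i,r}$.

By \ref{tangent}, $\cA_0$ has transcendence degree $d=nm-\ell+k$. It is algebraic over finitely many elements, so it lies in some polynomial ring $\cO_M$. Restriction to a general $d$-dimensional affine subspace of $\operatorname{Spec}\cO_M$ is injective on $\cA_0$. Hence $h_{\cA_0}(q)=O((1-q)^{-d})$. It remains to note that $\prod_{r>m}(1-q^r)^{-n}\asymp(1-q)^{nm}h(q)$.
\end{proof}

Let $A\subset Y$ be a commutative subalgebra containing $B(X)$. By Propositions~\ref{isotropic} and~\ref{growth} we have $h_{\gr A}=O(h)$. Moreover, $h_{\gr A}\asymp h$ if and only if $k(\gr A)=\ell$. In this case we call $A$ \emph{complete}.

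\begin{lem}\label{complete}
The centralizer of a complete subalgebra $A$ is commutative and algebraic over $A$.
\end{lem}

\begin{proof}
Let $b\in Y^{(j)}$, $j\ge1$, commute with $A$. If $b$ were transcendental over $A$, we would have $h_{\gr A[b]}(q)\ge h_{\gr A}(q)/(1-q^j)$ for $0<q<1$. This contradicts $h_{\gr A[b]}=O(h)$.

The centralizer is a domain. So its localization $D$ at $A\setminus\{0\}$ is a division ring which is algebraic over its center. The filtration degree extends to $D$. Since $\gr Y$ is a commutative domain, the degree is additive on products, and $\deg(yxy^{-1}-x)<\deg x$ for nonzero $x,y\in D$.

Suppose that $x\in D$ is not central. After subtracting a central element, we may assume that its minimal polynomial over the center, of degree $m$, has zero subleading coefficient. By Wedderburn's theorem \cite[(16.9)]{L}, this polynomial is a product of linear factors whose roots $x_1,\dots,x_m$ are conjugates of $x$ in $D$. Then $\sum x_j=0$. Hence $mx=\sum(x-x_j)$ has degree smaller than $\deg x$, which is absurd.
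\end{proof}

\begin{thm}\label{hull}
For every $z\in Z$ the centralizer $\widehat B(z)$ of $B(z)$ is commutative and algebraic over $B(z)$. Thus it is the only maximal commutative subalgebra of $Y$ containing $B(z)$. There is $r$, depending only on $\fg$, such that $\widehat B(z)$ is determined by the image of $z$ in $Z_r$.
\end{thm}

\begin{proof}
Let $X=\pi(z)$, so that $B(X)\subset B(z)$. The inclusions $B^{(r)}(z)\subset B(z)\cap Y^{(r)}$ give $h_{\gr B(z)}(q)\ge h(q)$ for $0<q<1$. So $B(z)$ is complete, and Lemma~\ref{complete} proves the first two assertions.

For $r>N$, let $E_r$ be the set of $z\in Z_r$ such that $B^{(r)}(z)$ does \emph{not} contain $\ell(X)$ elements whose symbols are algebraically independent over $\bar B(X)$. We claim that $E_r$ is constructible. The function $\ell$ is finite and upper semicontinuous on $\oG$, so it has finitely many level sets, all locally closed. The symbols in question lie in $\cO_r$. At a general arc, $d\sigma(s^{r+1}\fg[[s]])$ contains $s^{r+\ell+1}\bc[[s]]^n$. So a linear relation between the differentials of these symbols and the $d\sigma_i^{(k)}$ involves only $k\le r+\ell$. Independence over $\bar B(X)$ is therefore a condition on generic ranks of finite Jacobi matrices. The claim follows from Chevalley's theorem.

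The sets $E_r$ form an inverse system. Its limit is empty, because every $B(z)$ is complete. Over $\bc$, a decreasing sequence of nonempty constructible sets has nonempty intersection. If all $E_r$ were nonempty, we could thus choose compatible points $z_r\in E_r$ one after another, each lying in the images of all the later sets. So some $E_r$ is empty.

For this $r$ and any $z\in Z$, the subalgebra generated by $B(X)$ and $B^{(r)}(z)$ is complete, and it depends only on the image of $z$ in $Z_r$. Its centralizer is commutative and contains $\widehat B(z)$, so it equals $\widehat B(z)$.
\end{proof}

\section{Example $\fg=\fsl_7$}

In this section we prove the following result.

\begin{thm}\label{wild}
Let $\fg$ be $\fsl_7$ or have rank at least $7$. There are uncountably many points $z_\lambda\in Z$ with the following properties.
\begin{enumerate}
\item The subalgebras $B(z_\lambda)$ are pairwise distinct. None of them is finitely generated or maximal commutative.
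\item For every $r$, the points $z_\lambda$ have only finitely many images in $Z_r$.
\end{enumerate}
In particular, no map $Z\to Z_r$ is injective, and $Z$ is not a scheme of finite type.
\end{thm}

The last sentence follows from (1) and (2). Indeed, if $Z$ were of finite type, the closed subsets $Z\times_{Z_r}Z$ of $Z\times Z$ would stabilize at the diagonal. Until \ref{levi} we take $\fg=\fsl_7$.

\subsection{Choice of the twist}
Consider symmetric $3\times3$ matrices $M(\zeta)$ with polynomial entries such that $\deg M_{33}\le3$ and all other entries have degree at most $2$. We impose three conditions:
\begin{enumerate}
\item[(a)] $\det M(\zeta)$ has seven distinct nonzero roots $c_1,\dots,c_7$;
\item[(b)] the six cofactors of $M(\zeta)$ are linearly independent polynomials;
\item[(c)] there is no nonzero $w\in\bc^3$ such that $w^tM(\zeta)w=0$ for all $\zeta$.
\end{enumerate}
Each condition is open. Condition (a) holds for a general diagonal matrix, and (c) holds for $\diag(1,\zeta,\zeta^2)$. Condition (b) holds for
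$$\begin{pmatrix}0&\zeta^2+\zeta&1\\ \zeta^2+\zeta&0&\zeta\\ 1&\zeta&\zeta^3\end{pmatrix},$$
whose cofactors are, up to sign, $1$, $\zeta^2$, $\zeta^2+\zeta$, $\zeta^3+\zeta^2$, $(\zeta^2+\zeta)^2$ and $\zeta^5+\zeta^4-\zeta$. So we can fix $M$ satisfying all three.

Put $C=\diag(c_1,\dots,c_7)$. It represents a regular element of $G$. The residues of $M(\zeta)^{-1}$ are symmetric of rank one, and $M(\zeta)^{-1}=O(\zeta^{-2})$. Hence there is a $3\times7$ matrix $E$ of rank $3$ such that
$$M(\zeta)^{-1}=E(\zeta-C)^{-1}E^t,\qquad EE^t=0.$$
Then $E(\zeta-C)^{-1}CE^t=\zeta M(\zeta)^{-1}$. So for any $3\times3$ matrix $x$, the polynomial $\det(\zeta-C(1+E^txE))$ is a fixed nonzero multiple of
\begin{equation}\label{char}
\det(M-\zeta x)=\det M-\zeta\tr(x\adj M)+\zeta^2\tr(M\adj x)-\zeta^3\det x.
\end{equation}

Let $S=\bc[x_{ij}]$, and let $S^+$ be the subring of invariants of $x\mapsto x^t$. Let $R\subset S^+$ be generated by the homogeneous components in $x$ of the coefficients of \eqref{char}. A subscript $r$ denotes the component of degree $r$.

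\begin{lem}\label{big}
We have $\dim S^+_r-\dim R_r=O(r^7)$.
\end{lem}

\begin{proof}
Let $x_+$ be the symmetric part of $x$, and identify the skew part with a vector $w\in\bc^3$. The symmetric part of $\adj x$ is $\adj x_++ww^t$, and $\det x=\det x_++w^tx_+w$. By (b), $R$ contains all entries of $x_+$. Hence it also contains $w^tx_+w$ and the coefficients of $w^tM(\zeta)w$.

By (c), the map $w\mapsto w^tM(\zeta)w$ is finite. So $S^+$ is a finite $R$-module. A general quadratic form $x_+$ separates the points of a given fiber of this map up to sign. So $S^+$ and $R$ have the same fraction field.Thus $S^+/R$ is a finitely generated graded torsion module over the $9$-dimensional domain $R$. Its dimension is at most $8$, which gives the estimate.
\end{proof}

\subsection{Two degenerations}
We realize $Y(\fsl_7)$ as the quotient of $Y(\mathfrak{gl}_7)$ in which the quantum determinant equals $1$. The map $t_{ij}(u)\mapsto t_{ji}(u)$ extends to a filtered anti-automorphism $\vartheta$. It exchanges the row and column expansions of a principal quantum minor, so it fixes all such minors \cite[Chapter 1]{M}. By \cite[Section 6]{IR2}, the commutative algebra $B(C)$ is generated by coefficients of linear combinations of these minors. Hence $\vartheta$ fixes $B(C)$ pointwise. Note also that $\vartheta\alpha_g=\alpha_{(g^t)^{-1}}\vartheta$.

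The columns of $E^t$ form a basis of an isotropic subspace of $\bc^7$. Choose a second isotropic subspace in duality with it, and give it the dual basis. Let $H$ be the two-dimensional torus of diagonal matrices in $SL_3$, and let $\Lambda$ be its character lattice. For $\varepsilon\in\bc^\times$ and $a\in H$, define $g(\varepsilon,a)\in SL_7$ to act by $\varepsilon^{-1}a$ on the first subspace, by $\varepsilon a$ on the second, and by $1$ on the line orthogonal to both. Then
$$g(\varepsilon,a)^t=g(\varepsilon^{-1},a),\qquad g(\varepsilon,a)^{-1}E^txE\,g(\varepsilon,a)=E^t(\varepsilon^2a^{-1}xa)E.$$
We obtain an action of $\bc^\times\times H$ on $Y$. The map $\vartheta$ preserves the $\bc^\times$-weights and changes the sign of the $H$-weights.

The largest $\bc^\times$-weight in $Y^{(1)}$ is $2$. Its weight space $\fu$ is spanned by the nine coordinates $x_{ij}$. They commute, since the weight $4$ does not occur in $Y^{(1)}$. So they generate a copy of $S$ in $Y$. From $\gr Y=\cO$ we see that the largest weight in $Y^{(r)}$ is $2r$, with weight space $S_r$. The projection onto $S_r$ is given by evaluating the degree $r$ symbol at the arc $1+sE^txE$. By \eqref{char}, it maps $B(C)\cap Y^{(r)}$ onto $R_r$.

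Let $z_0\in Z$ be the limit of $\alpha_{g(\varepsilon,1)}B(C)$ as $\varepsilon\to\infty$. The space $B^{(r)}(z_0)$ is spanned by the top weight components of the elements of $B(C)\cap Y^{(r)}$. So it contains $R_r$ and is fixed pointwise by $\vartheta$.

Now let $\lambda:\Lambda\to\mathbb R$ be an injective homomorphism. For a subspace $W\subset Y^{(r)}$, let $\ini_\lambda W$ be spanned by the $H$-weight components with the largest value of $\lambda$ of the elements of $W$. The finitely many weights of $Y^{(r)}$ are ordered by $\lambda$ in the same way as by some cocharacter of $H$, and $\ini_\lambda W$ is the limit of $W$ under this cocharacter. Since $Z_r$ is closed and $G$-stable, the formula
$$B^{(r)}(z_\lambda)=\ini_\lambda B^{(r)}(z_0)$$
defines a point $z_\lambda\in Z$. Its image in $Z_r$ depends only on an ordering of a finite set. This proves assertion (2) of Theorem~\ref{wild} for $\fsl_7$.

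\begin{prop}\label{weights}
Every $H$-weight $\mu$ of $B(z_\lambda)$ satisfies $\lambda(\mu)\ge0$. Every nonempty open cone $\Gamma$ in the half-plane $\{\lambda>0\}\subset\Lambda\otimes\mathbb R$ contains such a weight. The space $\fu$ commutes with $B(z_\lambda)$.
\end{prop}

\begin{proof}
The set of $H$-weights occurring in a $\vartheta$-fixed element is symmetric with respect to $0$. This gives the first assertion.

If $f\in S_r$ has weight $\mu$ with $\lambda(\mu)>0$, then $f$ is the leading component of $f+\vartheta f\in S^+_r$. So $\ini_\lambda S_r^+$ contains all such $f$. By Lemma~\ref{big}, its subspace $\ini_\lambda R_r\subset B(z_\lambda)$ has codimension $O(r^7)$.

The monomials of degree $r$ are the lattice points of the $r$-th dilate of an $8$-dimensional simplex. The weight map is linear and sends a neighborhood of the barycenter onto a neighborhood of $0$. Fix $c\ge0$, and let $W_r$ be spanned by the monomials of degree $r$ with weights $\mu\in\Gamma$ such that $\lambda(\mu)>c$. Then for large $r$ the dimension of $W_r$ is bounded below by a positive multiple of $r^8$. Hence $W_r\cap\ini_\lambda R_r\ne0$. This is the second assertion.

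Let $y\in\fu$ have weight $\nu$, and take $c=|\lambda(\nu)|$. Then $yW_r\subset\ini_\lambda S^+_{r+1}$. The conditions $f\in B(z_\lambda)$ and $yf\in B(z_\lambda)$ cut out a subspace of codimension $O(r^7)$ in $W_r$, so some $f\ne0$ satisfies both. For $b\in B(z_\lambda)$ we get $[b,y]f=[b,yf]=0$. Since $Y$ is a domain, $[b,y]=0$.
\end{proof}

We can now prove assertion (1) for $\fsl_7$. By Proposition~\ref{weights}, the closed cone spanned by the weights of $B(z_\lambda)$ is the half-plane $\{\lambda\ge0\}$. So $B(z_\lambda)$ determines $\lambda$ up to a positive factor, and we obtain uncountably many distinct subalgebras.

Suppose that $B(z_\lambda)$ is finitely generated. Then it is generated by finitely many weight vectors. Since $\lambda$ is injective, their nonzero weights lie in the open half-plane, and so cannot span the closed one. This is a contradiction.

Finally, $\fu$ contains a weight vector on whose weight $\lambda$ is negative. It commutes with $B(z_\lambda)$ and does not belong to it. So $B(z_\lambda)$ is not maximal commutative.

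\subsection{Higher rank}\label{levi}
Let $\fg$ have rank at least $7$. Its Dynkin diagram contains a subdiagram $I$ of type $A_6$. By \cite[Proposition 3.1]{IR2}, the Yangian of the corresponding Levi subalgebra is a filtered subalgebra of $Y(\fg)$ of the form $Y(\fsl_7)\otimes Q$, where $Q=\bigoplus_jQ_j$ is a graded polynomial ring.

By \cite[Theorem 5.7]{IR2}, for regular $C\in PGL_7$ the algebra $B(C)\otimes Q$ is a limit subalgebra of $Y(\fg)$. Its $r$-th filtered component is $\bigoplus_j(B(C)\cap Y^{(r-j)})\otimes Q_j$. Passing to closures, we get compatible embeddings $Z_r(\fsl_7)\to Z_r(\fg)$, under which $B(z)$ goes to $B(z)\otimes Q$. The algebras $B(z_\lambda)\otimes Q$ inherit properties (1) and (2). This completes the proof of Theorem~\ref{wild}.

\end{document}
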